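\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\td}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Toric self-dual Einstein instantons]{A short classification of conformally ALE toric self-dual Einstein instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araneda, Lucietti and Rallabhandi proved that a toric self-dual Einstein instanton with negative cosmological constant is a Calderbank-Pedersen-Singer multipole solution, provided it has a conformal K\"ahler ALE extension with no new fixed points. We give a short proof. One application of the maximum principle on the moment polygon determines the moment map. The Einstein equation relates its two components by a first order identity, and two $2\times2$ determinants then identify the instanton.
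\end{abstract}

\maketitle

\section{Introduction}

By a gravitational instanton with cosmological constant $\lambda<0$ we mean a complete connected Riemannian four-manifold $(M,g)$ with
\begin{equation}
\Ric_g=\lambda g .
\end{equation}
It is self-dual if one half of its Weyl tensor vanishes, and toric if $T^2$ acts on it effectively by isometries. Metrics with both properties were described locally by Calderbank and Pedersen \cite{CP}. Among their multipole solutions, Calderbank and Singer \cite{CS} found a complete one for each finite string of integers $l_k\geq3$. Each of these is conformal to a domain in an asymptotically locally Euclidean (ALE) scalar-flat K\"ahler surface. Araneda, Lucietti and Rallabhandi call such instantons \emph{conformally ALE} (see Definition \ref{def:ALE}), and recently established the following converse.

\begin{theorem}[{\cite[Theorem 1.1]{ALR}}]\label{thm:main}
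Suppose that a toric self-dual Einstein gravitational instanton $(M,g)$ with $\lambda<0$ is conformally ALE, and that every torus fixed point of the ALE extension lies in $M$. Then $(M,g)$ is a Calderbank-Pedersen-Singer multipole instanton.
\end{theorem}

The proof in \cite{ALR} passes from the $SU(\infty)$ Toda equation, through the Ward transformation, to a harmonic potential on $\R^3$. The potential is found by integrating the Toda system at infinity, inverting the resulting change of coordinates, and matching with an expansion at the axis. Its parameters are then fixed by a case by case study of conical singularities.

Our purpose is to give a simpler proof, which needs none of these steps. We work with the moment map $(x,z)$ of the K\"ahler extension, and treat the Weyl-Papapetrou variable $w=\zeta+i\rho$ merely as a holomorphic function on the moment polygon. On the boundary of the polygon $\zeta$ is lattice arclength, so $x$ and $z$ are piecewise linear in $\zeta$. The barrier $|w|^{3/2}+\rho^{3/2}$ then shows that they are multipole sums everywhere. Only leading order growth at infinity is required, and the fact that $w$ is a global coordinate comes out as a consequence. Finally, the Einstein equation gives $2x_w=2wz_w-z$, and we compare coefficients. Apart from standard formulae of K\"ahler and conformal geometry, the one result we import is the description of a toric symplectic manifold by its moment polygon.

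Several ingredients have a history. Lemma \ref{lem:w} belongs to Donaldson's form \cite{Don} of Joyce's construction \cite{Joyce}, which was applied to unbounded polygons in \cite{AS}. The conclusion of Proposition \ref{prop:unique} amounts to the uniqueness of toric ALE scalar-flat K\"ahler metrics. This was proved by Wright \cite{Wright} with twistor theory, and for more general ends by Sena-Dias \cite{SD} and Weber \cite{Weber}. In particular, Weber compares the moment map with an explicit solution having the same boundary values, by means of a Liouville theorem for degenerate elliptic equations. We use none of these uniqueness theorems, since the barrier settles the ALE case in a few lines. Piecewise linear boundary data and the maximum principle were used by Calderbank and Singer to classify compact toric self-dual Einstein orbifolds \cite{CS2}, and moment polygons were used for Ricci-flat Hermitian instantons by Biquard and Gauduchon \cite{BG}. The first order identity appears in \cite{CP} as a relation between two solutions of Joyce's equation, where it is obtained from the Toda equation. The bound $l_k\geq3$, which we recover, goes back to \cite{CS}.

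Section \ref{sec:local} derives the local formulae and describes the multipole instantons. Section \ref{sec:asym} defines the conformally ALE condition and extracts the growth estimates. Section \ref{sec:global} contains the global argument and proves Theorem \ref{thm:main}.

\section{Local form of the metric}\label{sec:local}

\subsection{Preliminaries}
Let $(\hat g,J)$ be a scalar-flat K\"ahler structure in four dimensions, with $\hat\omega=\hat g(J\cdot,\cdot)$, which is preserved by an effective action of $T^2$. The symbols $\nabla$, $\Delta=\operatorname{tr}\nabla^2$ and $\langle\cdot,\cdot\rangle$ always refer to $\hat g$. Let $(\eta,\xi)$ be a basis of the torus Killing fields, with invariant Hamiltonians $(x_1,x_2)=(x,z)$, so that
\[
\eta=J\nabla x,\qquad \xi=J\nabla z .
\]
The four fields $\eta,\xi,\nabla x,\nabla z$ commute. Put $G_{jk}=\langle\td x_j,\td x_k\rangle$ and $\rho=\sqrt{\det G}$. On the dense open set $\rho>0$ we have the usual action-angle form \cite{Abreu}
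\begin{equation}\label{eq:aa}
\hat g=G^{jk}\td x_j\td x_k+G_{jk}\td\phi^j\td\phi^k,\qquad \td(G^{jk}\td x_k)=0,
\end{equation}
where $(\phi^1,\phi^2)=(\phi,\psi)$, $\eta=\partial_\phi$ and $\xi=\partial_\psi$. In these coordinates $\Delta x_j=\partial_kG_{jk}$, and the scalar curvature is $-\partial_j\partial_kG_{jk}$ by Abreu's formula. Orient the orbit space by $\td x\wedge\td z$. Its metric $\hat q=G^{jk}\td x_j\td x_k$ has area form $\rho^{-1}\td x\wedge\td z$, so its Hodge star is given by
\begin{equation}\label{eq:star}
\rho\star\td x_j=G_{j1}\,\td z-G_{j2}\,\td x .
\end{equation}

\begin{lemma}\label{lem:w}
Locally there is a smooth invariant function $\zeta$ with
\begin{equation}\label{eq:zeta}
\td\zeta=\tfrac12(\Delta z\,\td x-\Delta x\,\td z).
\end{equation}
Where $\rho>0$, the function $w=\zeta+i\rho$ is holomorphic with respect to $\hat q$, and
\begin{equation}\label{eq:lin}
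\td(\rho^{-1}\star\td x)=\td(\rho^{-1}\star\td z)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Scalar-flatness reads $\partial_x\Delta x+\partial_z\Delta z=0$, so the right side of \eqref{eq:zeta} is closed. By \eqref{eq:star} we have $\rho^{-1}\star\td x=G^{2k}\td x_k$ and $\rho^{-1}\star\td z=-G^{1k}\td x_k$, which gives \eqref{eq:lin}. Consequently
\[
\Delta x_j\,\td x\wedge\td z=\td(\rho^2\cdot\rho^{-1}\star\td x_j)=2\,\td\rho\wedge\star\td x_j=2\,\td x_j\wedge\star\td\rho
\]
for $j=1,2$. Thus $\star\td\rho=-\td\zeta$, which is the Cauchy-Riemann system.
\end{proof}

\subsection{The Einstein equation}
To a real function $\F$ on the half-plane $\rho>0$ associate
\begin{equation}\label{eq:CP}
g_\F=\frac{E}{\F^2}\,\frac{|\td w|^2}{\rho^2}+\frac{\bigl|2\rho\F_w\,\sigma-\tfrac i2\F\,\bar\sigma\bigr|^2}{E\,\F^2},
\end{equation}
where $\partial_w=\frac12(\partial_\zeta-i\partial_\rho)$ and
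\[
\sigma=\frac{\td\psi+w\,\td\phi}{\sqrt\rho},\qquad E=4\rho^2|\F_w|^2-\tfrac14\F^2 .
\]
This is the Calderbank-Pedersen metric \cite[Theorem 1.1]{CP} in complex notation, with the sign appropriate to $\lambda<0$.

\begin{proposition}\label{prop:Ein}
Suppose $g=z^{-2}\hat g$ satisfies $\Ric_g=-3g$ on a connected open set on which $z>0$ and $\zeta$ is defined. Then the additive constant in $\zeta$ can be chosen so that, wherever $\rho>0$ and $\td w\neq0$ in this set,
\begin{equation}\label{eq:key}
2x_w=2wz_w-z ,
\end{equation}
and $g=g_\F$ with $\F=z/\sqrt\rho$.
\end{proposition}

\begin{proof}
The conformal change formula \cite[Theorem 1.159]{Besse} reads
\[
\Ric_g=\Ric_{\hat g}+2z^{-1}\nabla^2z+\bigl(z^{-1}\Delta z-3z^{-2}|\td z|^2\bigr)\hat g .
\]
As $\hat g$ is scalar-flat, the trace and the trace-free part of the Einstein equation are
\begin{equation}\label{eq:Ein}
|\td z|^2-\tfrac12z\Delta z=1,\qquad z\,\Ric_{\hat g}+2\nabla^2z=\tfrac12(\Delta z)\,\hat g .
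\end{equation}
Contract the second equation with $\nabla x$. Bochner's identity for a holomorphic gradient gives $2\Ric_{\hat g}(\nabla x,\cdot)=-\td\Delta x$, while $[\nabla x,\nabla z]=0$ gives $2\nabla^2z(\nabla x,\cdot)=\td\langle\td x,\td z\rangle$. The result is
\[
\td\bigl(\langle\td x,\td z\rangle-\tfrac12z\Delta x\bigr)=\tfrac12(\Delta z\,\td x-\Delta x\,\td z).
\]
We may therefore take $\zeta=\langle\td x,\td z\rangle-\frac12z\Delta x$. Together with the first equation in \eqref{eq:Ein}, this yields
\[
\zeta\,\td z-\td x=\langle\td x,\td z\rangle\,\td z-|\td z|^2\td x+z\,\td\zeta=\rho\star\td z+z\,\td\zeta .
\]
Since $\star\td w=-i\,\td w$, the $\td w$ component of this identity is \eqref{eq:key}.

Now write $\hat q=D|\td w|^2$, so that \eqref{eq:aa} becomes $\hat g=D|\td w|^2+D^{-1}|2x_w\td\phi+2z_w\td\psi|^2$. Comparing area forms gives $\rho D=x_\zeta z_\rho-x_\rho z_\zeta$. Substituting \eqref{eq:key} and $z=\sqrt\rho\,\F$, we find
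\[
\rho D=\rho(z_\rho^2+z_\zeta^2)-zz_\rho=E,\qquad
2x_w\td\phi+2z_w\td\psi=2\rho\F_w\,\sigma-\tfrac i2\F\,\bar\sigma .
\]
Hence $z^{-2}\hat g=g_\F$.
\end{proof}

\begin{remark}[Change of Killing fields]\label{rem:SL2}
The form \eqref{eq:CP} is $SL(2,\R)$ covariant \cite{CP}. Indeed, for $\alpha\delta-\beta\gamma=1$ put
\[
\tilde w=\frac{\alpha w+\beta}{\gamma w+\delta},\qquad \phi=\alpha\tilde\phi+\gamma\tilde\psi,\qquad \psi=\beta\tilde\phi+\delta\tilde\psi .
\]
If $\theta=\arg(\gamma w+\delta)$, then $\tilde\sigma=e^{-i\theta}\sigma$ and $\tilde\rho\,\partial_{\tilde w}=e^{2i\theta}\rho\,\partial_w$. So $g_\F$ is unchanged, and so is the function $|\sigma(v)|$ for each torus Killing field $v$.
\end{remark}

\begin{example}[Multipole instantons]\label{ex:CPS}
Choose $n\geq1$ and integers $l_1,\dots,l_{n-1}\geq3$. Let $\phi,\psi$ have period $2\pi$, and define $v_0,\dots,v_n$ by
\[
v_{n-1}=\partial_\phi,\qquad v_n=\partial_\psi,\qquad v_{k-1}+v_{k+1}=l_kv_k .
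\]
Set
\begin{equation}\label{eq:CPS}
2\F=|\sigma(v_0+v_n)|-\sum_{k=1}^n|\sigma(v_k-v_{k-1})| .
\end{equation}
The \emph{Calderbank-Pedersen-Singer instanton} with these data is the completion of $g_\F$ on $\{\F>0\}\times T^2$, rescaled to the desired value of $\lambda$ \cite{CS}. For $n=1$ it is hyperbolic space. To recover the expression in \cite[Section 4.3]{ALR}, write $v_k=m_k\partial_\phi+n_k\partial_\psi$ and $(m_{-1},n_{-1})=(0,-1)$. The recursion gives $m_0>\dots>m_n=0$, so \eqref{eq:CPS} is
\[
\F=\sum_{k=0}^n\frac{m_k-m_{k-1}}{2\sqrt\rho}\,\Bigl|w-\frac{n_k-n_{k-1}}{m_{k-1}-m_k}\Bigr| .
\]
\end{example}

\section{Asymptotic structure}\label{sec:asym}

\subsection{Conformally ALE instantons}
A Killing field $\xi$ of a self-dual Einstein metric $g$ with $\lambda\neq0$ determines, locally, a scalar-flat K\"ahler metric $z^2g$ for which $z$ is a Hamiltonian of a constant multiple of $\xi$ \cite{Tod}. The hypothesis of Theorem \ref{thm:main} is that this structure is global and extends to an ALE manifold. We record the part of \cite[Definitions 3.2 and 3.4]{ALR} that we need.

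\begin{definition}\label{def:ALE}
A toric self-dual Einstein instanton $(M,g)$ is \emph{conformally ALE} if $M$ is an open subset of a connected scalar-flat K\"ahler surface $(\hat M,\hat g,\hat\omega)$, to which the torus action extends preserving $\hat g$ and $\hat\omega$, such that:
\begin{enumerate}
\item There are an invariant function $z$ on $\hat M$ and a torus Killing field $\xi$ with $\iota_\xi\hat\omega=-\td z$. On $M$ we have $z>0$ and $\hat g=z^2g$.
\item Outside a compact set, $\hat M$ is the region $r>r_0$ of a flat cone $(\R^4/\Gamma,g_0)$, on which the torus acts through isometries of $S^3/\Gamma$. In Cartesian coordinates $\hat g-g_0=O(r^{-\tau})$ and $\partial\hat g=O(r^{-\tau-1})$ for some $\tau>0$.
\end{enumerate}
\end{definition}

\begin{remark}
That the extension is scalar-flat is implicit in \cite[Definition 3.4]{ALR}: the proof there imposes the Toda system on all of $\hat M$, see \cite[Propositions 3.8 and 4.2]{ALR}. It is automatic for a real-analytic extension. Invariance of $\hat\omega$ also holds in their setting, because $\hat\omega$ is parallel and is built from $g$ and $\xi$ on $M$. We do not need their further assumptions, such as $\tau>1$ or $z<0$ on the end.
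\end{remark}

From now on $(M,g)$ is as in Definition \ref{def:ALE}. Multiplying $z$ and $\xi$ by a constant rescales $g$, so we may assume $\lambda=-3$. Since $g$ is not scalar-flat, $z$ is not constant and $\xi\neq0$. We complete $\xi$ to a basis $(\eta,\xi)$ in which the lattice of $2\pi$-periodic Killing fields has unit covolume. All determinants of pairs of Killing fields refer to this basis. Note that $\hat\omega(\xi,\eta)=-\eta(z)=0$.

\subsection{Growth at infinity}

\begin{proposition}\label{prop:growth}
The functions $x$ and $\zeta$ exist globally on $\hat M$. As $r\to\infty$,
\[
|x|+|z|=O(r^2),\qquad |w|=cr^2+o(r^2)
\]
for some $c>0$, and some linear combination of $x$ and $z$ equals $r^2+o(r^2)$.
\end{proposition}

\begin{proof}
Lift the end to $\R^4$. As $J$ is parallel, $\partial J=O(r^{-\tau-1})$, so $J$ tends to a constant orthogonal complex structure $J_0$. The torus Killing fields are linear and commute with $J_0$. Hence they are spanned by the rotations $K_1,K_2$ of two orthogonal $J_0$-complex lines. If $r_1,r_2$ are the radii in these lines, then
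\begin{equation}\label{eq:K}
-JK_j=r_j\partial_{r_j}+o(r),\qquad \operatorname{div}(-JK_j)=2+o(1).
\end{equation}

Global existence is clear if $\hat M$ is simply connected, and in general we check that $H^1(\hat M;\R)=0$. The commuting fields $K_j,JK_j$ are $O(r)$, so they generate an action of $\R^4$, whose open orbits make up the set $\{\rho>0\}$. This set is connected, as its complement has codimension at least two, so it is a single orbit. The flow of $-J(K_1+K_2)=r\partial_r+o(r)$ commutes with the action and takes one point of this orbit to infinity, hence every point. Any loop can thus be moved into $\{\rho>0\}$ and then into the end, whose fundamental group is finite.

By \eqref{eq:K} the Hamiltonians $h_j$ of $K_j$ satisfy $\td h_j=\frac12\td(r_j^2)+o(r)$ and $\Delta h_j=2+o(1)$. Integrating along rays gives $h_j=\frac12r_j^2+o(r^2)$, and the claims about $x$ and $z$ follow. A change of basis multiplies $\td\zeta$ by its determinant and $\rho$ by the modulus of its determinant, so we may estimate $|w|$ in the basis $(K_1,K_2)$. There \eqref{eq:zeta} gives $\zeta=\frac12(r_1^2-r_2^2)+o(r^2)$, while $\rho^2=r_1^2r_2^2+o(r^4)$. Hence $|w|^2=\frac14r^4+o(r^4)$.
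\end{proof}

\section{Global analysis}\label{sec:global}

\subsection{Rod structure and the moment polygon}
By Proposition \ref{prop:growth} the moment map $\mu=(x,z):\hat M\to\R^2$ is proper. We use the standard description of a connected symplectic four-manifold with an effective Hamiltonian $T^2$-action and proper moment map, see \cite[Theorem 1.1]{LMTW} and \cite[Proposition 1.1 and Appendix B]{KL}. The image $P=\mu(\hat M)$ is closed, convex and locally polygonal, and $\mu$ induces a homeomorphism $\hat M/T^2\to P$. The action is free over the interior $P^\circ$. Over an open edge the stabiliser is the circle generated by the primitive lattice normal. The vertices correspond to the fixed points, and the two normals at a vertex form a basis of the lattice.

In our case $P$ is unbounded and contains no line, by the last claim of Proposition \ref{prop:growth}. It has finitely many vertices, because there are no fixed points on the end. So $\partial P$ is a chain of edges, or rods, $I_0,\dots,I_n$ with $n\geq1$, of which the first and last are rays. We traverse them with $P$ on the left. Let
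\[
v_k=b_k\eta+c_k\xi
\]
be the primitive lattice vector for which $(b_k,c_k)$ is an outward normal to $I_k$. By convexity the normals turn anticlockwise, so
\begin{equation}\label{eq:lattice}
\det(v_{k-1},v_k)=1,\qquad\text{and hence}\qquad v_{k-1}+v_{k+1}=l_kv_k
\end{equation}
for some integers $l_1,\dots,l_{n-1}$. The function $w$ is continuous on $P$, and $\rho$ vanishes exactly on $\partial P$.

\begin{lemma}\label{lem:rod}
Along $I_k$ we have $\td x=-c_k\,\td\zeta$ and $\td z=b_k\,\td\zeta$.
\end{lemma}

\begin{proof}
The field $v_k$ vanishes on the surface over $I_k$, and rotates its normal planes at unit speed since the action is effective. Its Hamiltonian $h=b_kx+c_kz$ is maximal there. So $\nabla^2h=-J\nabla v_k$ has eigenvalues $0,0,-1,-1$ on this surface, and $\Delta h=-2$. If we parametrise $I_k$ by $(\td x,\td z)=(-c_k,b_k)\,\td t$, then \eqref{eq:zeta} gives $\td\zeta=-\frac12\Delta h\,\td t=\td t$.
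\end{proof}

Thus $\zeta$ increases from $-\infty$ to $\infty$ along $\partial P$. Let $\zeta_1<\dots<\zeta_n$ be its values at the vertices, with $\zeta_k$ the value at $I_{k-1}\cap I_k$.

\subsection{Uniqueness of the moment map}
Define constants $a_k,a_k'$ by
\begin{equation}\label{eq:a}
v_0+v_n=2(a_0\eta-a_0'\xi),\qquad v_k-v_{k-1}=2(a_k\eta-a_k'\xi)\quad(1\leq k\leq n).
\end{equation}

\begin{proposition}\label{prop:unique}
There are constants $A,A'$ such that, on $P$,
\begin{equation}\label{eq:multi}
z=A+a_0\zeta+\sum_{k=1}^na_k|w-\zeta_k|,\qquad x=A'+a_0'\zeta+\sum_{k=1}^na_k'|w-\zeta_k| .
\end{equation}
Moreover, $w$ is a biholomorphism from $P^\circ$ onto the half-plane $\rho>0$.
\end{proposition}

\begin{proof}
On $I_k$ the right sides of \eqref{eq:multi} are affine in $\zeta$, with slopes that telescope to $b_k$ and $-c_k$. By Lemma \ref{lem:rod} we can choose $A,A'$ so that \eqref{eq:multi} holds on $\partial P$. Let $u$ be the difference of the two sides of either equation. Then $u$ vanishes on $\partial P$, and $u=O(|w|)$ at infinity by Proposition \ref{prop:growth}.

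Consider the elliptic operator $Lf=\rho\star\td(\rho^{-1}\star\td f)$ on $P^\circ$. It annihilates $x$ and $z$ by \eqref{eq:lin}. Since $w$ is holomorphic, the chain rule gives
\[
Lf=|\td\rho|^2\bigl(f_{\zeta\zeta}+f_{\rho\rho}-\rho^{-1}f_\rho\bigr)\qquad\text{for } f=f(\zeta,\rho),
\]
whether or not $w$ is a coordinate. So $L$ annihilates $1$, $\zeta$ and $|w-\zeta_k|$, and therefore $Lu=0$. Furthermore,
\[
B=|w|^{3/2}+\rho^{3/2}\qquad\text{satisfies}\qquad LB=\tfrac34|\td\rho|^2\bigl(|w|^{-1/2}-\rho^{-1/2}\bigr)\leq0 .
\]
For $\epsilon>0$ the functions $\pm u-\epsilon B$ are thus subsolutions. They are nonpositive on $\partial P$ and outside a compact set, hence everywhere by the maximum principle. Letting $\epsilon\to0$ gives $u=0$.

By \eqref{eq:multi}, a point $(x,z)\in P$ is determined by its value of $w$. So $w$ is injective, and maps $P^\circ$ biholomorphically onto an open subset of the half-plane. This subset is also closed in the half-plane, because $\rho=0$ on $\partial P$ and $|w|\to\infty$ at infinity.
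\end{proof}

\subsection{Classification of the instantons}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\{z>0\}\subset\hat M$ is connected, since its orbit space is convex. It contains $M$ as an open subset on which $z^{-2}\hat g$ is complete, so $M=\{z>0\}$. Fix the constant in $\zeta$ by applying Proposition \ref{prop:Ein} on $M$. As $2\partial_w|w-\zeta_k|=|w-\zeta_k|/(w-\zeta_k)$, substituting \eqref{eq:multi} turns \eqref{eq:key} into
\[
a_0'+A-ia_0\rho+\sum_{k=1}^n(a_k'-a_k\zeta_k)\,\frac{|w-\zeta_k|}{w-\zeta_k}=0 .
\]
This holds on an open set, hence on the whole half-plane by real-analyticity. On the real axis the $k$th fraction jumps at $\zeta_k$, and no other term does. It follows that $a_k'=a_k\zeta_k$ for $k\geq1$, and then that $a_0=0$ and $a_0'=-A$. Equations \eqref{eq:multi} and \eqref{eq:a} become
\begin{equation}\label{eq:final}
z=A+\sum_{k=1}^na_k|w-\zeta_k|,\qquad v_0+v_n=2A\,\xi,\qquad v_k-v_{k-1}=2a_k(\eta-\zeta_k\xi).
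\end{equation}

Letting $\rho\to0$ in the real part of \eqref{eq:key} gives $z=\zeta z_\zeta-x_\zeta=b_k\zeta+c_k$ on $I_k$. So if $z_k$ is the value of $z$ at the $k$th fixed point, \eqref{eq:lattice} and \eqref{eq:final} give
\begin{align}
1&=\det(v_k,\,v_k-v_{k-1})=-2a_kz_k,\label{eq:det1}\\
l_k-2&=\det(v_{k+1}-v_k,\,v_k-v_{k-1})=4a_ka_{k+1}(\zeta_{k+1}-\zeta_k).\label{eq:det2}
\end{align}
By hypothesis every fixed point lies in $M$, so $z_k>0$. Then \eqref{eq:det1} shows that $a_k<0$ for $1\leq k\leq n$, and \eqref{eq:det2} shows that $l_k\geq3$ for $1\leq k\leq n-1$. Also $A>0$, because $z$ is positive somewhere. With these signs, \eqref{eq:final} gives
\[
|\sigma(v_0+v_n)|=\frac{2A}{\sqrt\rho},\qquad |\sigma(v_k-v_{k-1})|=-\frac{2a_k|w-\zeta_k|}{\sqrt\rho},
\]
so $\F=z/\sqrt\rho$ is the function \eqref{eq:CPS}.

The angles in \eqref{eq:aa} are global over the simply connected set $P^\circ$. By Propositions \ref{prop:Ein} and \ref{prop:unique}, the region $\rho>0$ of $M$ is therefore $\{\F>0\}\times T^2$ with the metric $g_\F$. Since $\det(v_{n-1},v_n)=1$, Remark \ref{rem:SL2} lets us replace $(\eta,\xi)$ by the lattice basis $(v_{n-1},v_n)$, and the data are then exactly those of Example \ref{ex:CPS}. Finally, $M$ is complete and the set $\rho=0$ has codimension two, so $(M,g)$ is the completion of this region. It is thus the Calderbank-Pedersen-Singer instanton with data $(l_1,\dots,l_{n-1})$.
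\end{proof}

\end{document}
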